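# On integral correspondences between K3 surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Every rational Hodge isometry between K3 surfaces is induced by an algebraic cycle with rational coefficients. We show that the integral form of this statement fails over number fields. Let $X$ and $Y$ be double planes branched along smooth sextics. We prove that a correspondence between ramified quadratic twists of $X$ and $Y$ acts on cohomology modulo 2 through a homomorphism of the Jacobians of the sextics. The Jacobians of isogenous K3 surfaces are in general unrelated, and then the integral Tate conjecture fails for the product of almost all simultaneous twists. This gives counterexamples on products of two K3 surfaces of geometric Picard number 1, over every number field. It also gives non-algebraic integral Hodge classes of infinite order on free quotients of $X\times Y\times E$, where $E$ is an elliptic curve.

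## 0. Introduction

An intersection of three quadrics in $\mathbb P^5$ determines a second K3 surface, the double plane branched along the discriminant of the net. The two surfaces are joined by an algebraic correspondence. Madonna and Nikulin [14] found when they are isomorphic. They also asked, more generally, which isomorphisms between rational periods of K3 surfaces come from correspondences of a prescribed kind.

With rational coefficients the existence of a correspondence is settled. Shafarevich asked whether every rational Hodge isometry between K3 surfaces is algebraic. This was proved by Mukai [16] and Nikulin [17] for large Picard number, and by Buskin [4] and Huybrechts [9] in general. We consider the integral problem.

**Question 1.** *Suppose that a multiple of an isometry between two K3 surfaces over a field $k$ is integral and commutes with the Galois group. Is it induced by a cycle over $k$ with integral coefficients?*

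This is a case of the integral Tate conjecture, in the following form.

**Question 2.** *Let $X$ and $Y$ be K3 surfaces over a number field $k$. Is the cycle map*
$$CH^2(X\times Y)\otimes\mathbb Z_\ell\longrightarrow H^4\big((X\times Y)_{\bar k},\mathbb Z_\ell(2)\big)^{\mathrm{Gal}(\bar k/k)}\tag{0.1}$$
*surjective, at least on the Künneth component $H^2\otimes H^2$?*

The fourfold $X\times Y$ is simply connected, and its geometric cohomology is torsion free and lies in even degrees. When the geometric Picard numbers equal 1, the Galois group also acts trivially on divisor classes. Even so, both answers are negative.

For a double plane $X: w^2=F$ and $t\in k^*$, write $X_t$ for the twist $w^2=tF$. "Almost all $t$" means all $t\in\mathcal O_k$ outside a set of density zero.

**Theorem.**

*(a) Let $X$ and $Y$ be double planes over a number field $k$, branched along smooth sextics $C$ and $D$. Assume that their primitive cohomologies with coefficients in $\mathbb Q_2$ are related by a Galois equivariant isometry, and that $\mathrm{Hom}_{\bar k}(J(D),J(C))=0$. Then Question 2 has a negative answer for $X_t\times Y_t$ and $\ell=2$, for almost all $t$.*

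*(b) There are double planes $X$, $Y$ over $\mathbb Q$ of geometric Picard number 1 with the following property. For every number field $k$ and almost all $t\in\mathcal O_k$, some cycle on $X_t\times Y_t$ has class $2z$ with $z$ integral, and the $H^2\otimes H^2$ component of $z$ is not that of a cycle over $k$.*

The hypothesis on Jacobians in (a) is the typical case. It holds for every non-integral isometry between a very general complex double plane and another double plane (Proposition 3.1.1). Each such isometry also yields a complex fivefold with trivial canonical bundle on which the integral Hodge conjecture fails modulo torsion (Theorem 3.3.1).

The main step is Theorem 2.2.1, which says that a correspondence between twists sees the Jacobians of the branch curves. Its proof uses the relation between 2-torsion of the Brauer group of a double plane and 2-torsion of the Jacobian of its branch curve, due to van Geemen [6] (see also [10]). Detecting non-algebraic classes by residues after a degeneration is a known method, and in Section 3.3 we follow Benoist–Ottem [3] and Colliot-Thélène [5]. The surfaces in (b) come from forms of bidegree $(2,2)$, which were studied in [6], [7], [12].

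Two problems are left open. Our obstruction depends on the ground field, so it does not decide the integral Hodge conjecture for a product of two complex K3 surfaces. We also prove nothing about rational algebraicity of Hodge classes that are not combinations of isometries; the proof announced in [18] has been withdrawn.

## 1. Preliminary notations and results

### 1.1. Double planes

All fields have characteristic 0, except possibly residue fields. A *double plane* over $k$ is a K3 surface $w^2=F(x_0,x_1,x_2)$, where $F$ defines a smooth sextic. We always consider two of them,
$$X: w^2=F,\quad C=\{F=0\},\qquad\qquad Y: w^2=G,\quad D=\{G=0\}.$$
We write $h_X$ or $h$ for the pull-back of a line, and $\iota$ for the covering involution.

Put $H(X)=H^2(X_{\bar k},\mathbb Z_2(1))$. For $k=\mathbb C$ we also use Betti cohomology with coefficients in $\mathbb Z$. Let $R$ be the coefficient ring in either case. The lattice $H(X)$ is even and unimodular of rank 22, and $h^2=2$. Put $P=P(X)=h^\perp$. Then $P^*/P\cong\mathbb Z/2$, and
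$$H(X)=\{\,p+\tfrac c2\,h \;:\; p\in P^*,\ c\in R,\ c\equiv[p] \bmod 2\,\}.\tag{1.1.1}$$
Elements of $P^*\setminus P$ therefore have square in $\frac12+R$, so
$$P=\{\,p\in P^* : p^2\in R\,\}.\tag{1.1.2}$$

The involution acts by $\iota^*x=-x+(x\cdot h)h$. Its invariants in $H(X)/2$ form the subspace $P/2P$, which contains $h$. We put
$$V(X)=(H(X)/2)^{\iota}/\langle h\rangle=P/2P^*.\tag{1.1.3}$$
This is an $\mathbb F_2$-vector space of dimension 20.

### 1.2. Odd homomorphisms

A homomorphism $\psi:H(Y)\to H(X)$ commuting with the involutions maps $P(Y)$ to $P(X)$ and $h_Y$ to a multiple of $h_X$. Hence it induces a map $V(Y)\to V(X)$. We call $\psi$ *odd* if it commutes with the involutions and this induced map is non-zero.

**Lemma 1.2.1.** *Let $\phi:P(Y)\otimes\mathbb Q\to P(X)\otimes\mathbb Q$ be an isometry. Let $n$ be the least positive integer with $n\phi(P(Y))\subset P(X)$. Then $n\phi$ extends to an odd homomorphism $\psi:H(Y)\to H(X)$ with $\psi(h_Y)\in\{0,h_X\}$.*

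*Proof.* The adjoint $n\phi^{-1}$ maps $P(X)^*$ to $P(Y)^*$. It multiplies squares by $n^2$, so it maps $P(X)$ to $P(Y)$ by (1.1.2). Dually, $n\phi$ maps $P(Y)^*$ to $P(X)^*$. It acts on the discriminant groups as multiplication by some $c\in\{0,1\}$. By (1.1.1), setting $\psi(h_Y)=ch_X$ gives an extension.

Suppose that $\psi$ is not odd, that is, $n\phi(P(Y))\subset 2P(X)^*$. If $n$ is even, then $(n/2)\phi$ maps $P(Y)$ to vectors of $P(X)^*$ with integral square. These lie in $P(X)$ by (1.1.2), which contradicts the minimality of $n$. If $n$ is odd, comparison of determinants gives $n\phi(P(Y))\otimes\mathbb Z_2=P(X)\otimes\mathbb Z_2$. This contradicts $V(X)\ne0$. ∎

If $\phi$ respects Hodge structures, or Galois actions, then so does $\psi$.

A cycle $W\in CH^2(X\times Y)\otimes R$ defines $W^*:H(Y)\to H(X)$, which depends only on the $H^2\otimes H^2$ component of its class. We call homomorphisms of this form *algebraic over $k$*.

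### 1.3. Two results on specialization

**Theorem 1.3.1** (Khare–Larsen [13]). *Let $A$ and $B$ be abelian varieties over a number field. If their reductions admit a non-zero homomorphism at a set of primes of density one, then $A$ and $B$ admit a non-zero homomorphism over the algebraic closure.*

**Theorem 1.3.2** (André [1, Theorem 5.2]; see also [15]). *Consider a smooth projective family with geometrically connected fibres over a non-empty open subset of an affine space over $\mathbb Q$. Then the fibre over some rational point has the same geometric Picard number as the generic fibre.*

## 2. General results on correspondences between twists

### 2.1. The twists

The surfaces $X_t$ and $X$ are isomorphic over $k(\sqrt t)$, and this identifies $H(X_t)$ with $H(X)$. The two Galois actions differ by $\iota^*$ on the elements which move $\sqrt t$.

Consequently, a Galois equivariant homomorphism $H(Y)\to H(X)$ which commutes with the involutions remains equivariant as a homomorphism $H(Y_t)\to H(X_t)$. It defines an integral Tate class on $X_t\times Y_t$ for every $t$.

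### 2.2. Formulation of the results

**Theorem 2.2.1.** *Let $O$ be a complete discrete valuation ring with fraction field $K$, uniformizer $t$, and algebraically closed residue field $\kappa$ of characteristic different from 2. Let $F$ and $G$ be sextic forms over $O$ whose reductions define smooth curves $C_0$ and $D_0$. Then there are isomorphisms*
$$V(X_t)\cong J(C_0)[2],\qquad V(Y_t)\cong J(D_0)[2]$$
*with the following property. For every cycle $W\in CH^2(X_t\times_K Y_t)$, the map $W^*$ commutes with the involutions, and the induced map $V(Y_t)\to V(X_t)$ is the restriction of a homomorphism of abelian varieties $J(D_0)\to J(C_0)$.*

*In particular, if $\mathrm{Hom}(J(D_0),J(C_0))=0$, no odd homomorphism $H(Y_t)\to H(X_t)$ is algebraic over $K$.*

We measure density in $\mathcal O_k$ by large balls for a norm on $k\otimes\mathbb R$.

**Theorem 2.2.2.** *Let $X$ and $Y$ be double planes over a number field $k$ with $\mathrm{Hom}_{\bar k}(J(D),J(C))=0$. Then, for almost all $t\in\mathcal O_k$, no odd homomorphism $H(Y_t)\to H(X_t)$ is algebraic over $k$.*

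Part (a) of the Theorem in the Introduction follows from Theorem 2.2.2, Lemma 1.2.1 and Section 2.1.

### 2.3. Proofs

We use the notation of Theorem 2.2.1 and étale cohomology.

For a complete discretely valued field $M$ with residue field $m$ of characteristic different from 2, let
$$\partial_M:H^2(M,\mu_2)\to H^1(m,\mathbb Z/2)$$
be the residue. It vanishes on classes coming from the valuation ring $O_M$. For a unit $u$ we have $\partial_M\big((a)\cup(u)\big)=v_M(a)\,(\bar u)$. Residues commute with corestriction in finite extensions of complete fields; see [19, §1].

The surface $X$ has good reduction, and $K$ contains all roots of unity of 2-power order. So the Galois group of $K$ acts trivially on $H(X)$, and acts on $H(X_t)$ with image $\{1,\iota^*\}$. The field $K$ has cohomological dimension 1, and $H^1(X_{\bar K},\mu_2)=0$. The Hochschild–Serre spectral sequence gives
$$H^2(X_t,\mu_2)=(H(X_t)/2)^\iota,\qquad H^2(X_t,\mu_2)/\langle h\rangle=V(X_t).\tag{2.3.1}$$
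Here cohomology on the left is that of the $K$-scheme $X_t$.

Let $\mathcal C\subset\mathbb P^2_O$ be the curve $F=0$, and let $\mathcal U$ be its complement. By proper base change,
$$H^1(\mathcal C,\mathbb Z/2)=H^1(C_0,\mathbb Z/2)=J(C_0)[2],\qquad H^3(\mathbb P^2_O,\mu_2)=0.$$
The Gysin sequence shows that every $\eta\in H^1(\mathcal C,\mathbb Z/2)$ is the residue of some class $A_\eta\in H^2(\mathcal U,\mu_2)$. The pull-back of $A_\eta$ to $X_t\setminus C$ has residue $2\eta=0$ along the ramification curve $C$. It therefore extends to a class
$$a_\eta\in H^2(X_t,\mu_2).$$

**Lemma 2.3.1.** *Let $M\supset K$ be a complete discretely valued field whose valuation ring dominates $O$. Let $x\in X_t(M)$, and let $\bar x\in\mathbb P^2(m)$ be the reduction of its image in the plane. Then*
$$\partial_M(x^*a_\eta)=\begin{cases}v_M(t)\cdot\bar x^*\eta&\text{if }\bar x\in C_0(m),\\[2pt] 0&\text{otherwise.}\end{cases}$$

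*Proof.* The image of $x$ extends to a point of $\mathbb P^2(O_M)$. If $\bar x\notin C_0(m)$, this point lies in $\mathcal U(O_M)$. Then $x^*a_\eta$ comes from $O_M$ and has residue zero.

Otherwise let $\Lambda$ be the local ring of $\mathbb P^2_O$ at the image of $\bar x$. Put $f=F/x_i^6$, where $x_i$ is a coordinate not vanishing there. The restriction of $\eta$ to $\Lambda/(f)$ is the class of a unit, which we lift to $u\in\Lambda^*$. The class $A_\eta-(f)\cup(u)$ has no residue along $f=0$, so it comes from a class $B\in H^2(\Lambda,\mu_2)$.

In the function field of $X_t$, the element $tf$ is a square. Hence $a_\eta$ and $(t)\cup(u)+B$ agree at the generic point of the regular integral scheme $X_t\times_{\mathbb P^2_O}\mathrm{Spec}\,\Lambda$. They therefore have the same image in its Brauer group.

The point $x$ factors through this scheme, and $H^2(M,\mu_2)$ injects into $\mathrm{Br}(M)$. Thus
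$$x^*a_\eta=(t)\cup(u(x))+x^*B.$$
Here $u(x)$ is a unit and $x^*B$ comes from $O_M$. Taking residues gives the formula. ∎

Let $L$ be the completion of $K(C)$ at the generic point of the special fibre $C_0\subset\mathcal C$. It has uniformizer $t$ and residue field $\kappa(C_0)$. Let $\xi\in C(L)\subset X_t(L)$ be the tautological point. Define
$$r_X:H^2(X_t,\mu_2)\to H^1(\kappa(C_0),\mathbb Z/2),\qquad r_X(\gamma)=\partial_L(\xi^*\gamma).$$
This depends only on the image of $\gamma$ in the Brauer group.

**Lemma 2.3.2.** *We have $r_X(a_\eta)=\eta$, and $r_X$ induces an isomorphism $V(X_t)\cong H^1(C_0,\mathbb Z/2)$.*

*Proof.* The first statement is Lemma 2.3.1 with $x=\xi$. Since $h$ is the class of a line bundle, $r_X(h)=0$. So $r_X$ factors through $V(X_t)$ by (2.3.1). Its image contains the subgroup $H^1(C_0,\mathbb Z/2)$, which has dimension 20 because $C_0$ has genus 10. Finally $\dim V(X_t)=20$. ∎

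The same constructions apply to $Y$.

*Proof of Theorem 2.2.1.* We take the isomorphisms of Lemma 2.3.2. The map $W^*$ is Galois equivariant, so it commutes with the involutions.

Restrict $W$ to $\xi\times Y_t$, and represent the result by a zero-cycle $\sum n_iy_i$ on $(Y_t)_L$. The residue field $M_i$ of $y_i$ is a finite extension of $L$. It is thus complete and discretely valued, and its residue field $m_i$ is finite over $\kappa(C_0)$.

For $\eta\in H^1(D_0,\mathbb Z/2)$, base change and the projection formula give
$$\xi^*W^*a_\eta=\sum_i n_i\,\mathrm{cor}_{M_i/L}(y_i^*a_\eta).$$
Apply $\partial_L$, and use Lemma 2.3.1 for $Y$. We obtain
$$r_X(W^*a_\eta)=\sum_{\bar y_i\in D_0}n_i\,v_{M_i}(t)\;\mathrm{cor}_{m_i/\kappa(C_0)}(\bar y_i^*\eta).\tag{2.3.2}$$

For each $i$ in this sum, let $B_i$ be the smooth projective curve over $\kappa$ with function field $m_i$. It has a finite morphism $p_i:B_i\to C_0$, and $\bar y_i$ gives a morphism $q_i:B_i\to D_0$. On 2-torsion points of Jacobians, corestriction is the norm $p_{i*}$. Hence the right side of (2.3.2) is the value at $\eta$ of the homomorphism
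$$\sum_i n_i\,v_{M_i}(t)\;p_{i*}q_i^*:\ J(D_0)\to J(C_0).$$
This homomorphism does not depend on $\eta$. Since $r_Y(a_\eta)=\eta$, the first statement follows.

The action on $V$ depends only on $W$ modulo 2, so the last statement holds for cycles with coefficients in $\mathbb Z_2$ as well. ∎

*Proof of Theorem 2.2.2.* Let $k'/k$ be a finite extension over which the 3-torsion points of both Jacobians are rational. We consider primes $w\nmid 6$ of $k'$ at which both forms have smooth reduction.

By Theorem 1.3.1, there is such a prime at which the reduced Jacobians admit no non-zero homomorphism. By Tate's theorem [23], this condition means that the two characteristic polynomials of Frobenius have non-zero resultant. That is an open condition on the image of the 2-adic Galois representation. By Chebotarev's theorem it holds for a set of primes $w$ of positive density.

Since the 3-torsion is rational, every geometric homomorphism between the reductions is defined over the residue field of $w$ [22]. So at these primes there are no non-zero geometric homomorphisms.

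Let $\Sigma$ be the set of primes of $k$ below them. Then $\sum_{v\in\Sigma}Nv^{-1}=\infty$.

Suppose that $v(t)=1$ for some $v\in\Sigma$. Apply Theorem 2.2.1 to the completion of the maximal unramified extension of $k_v$. It shows that no odd homomorphism is algebraic over that field, and so none is algebraic over $k$.

For a finite subset $\Sigma_0\subset\Sigma$, the set of $t$ with $v(t)\ne1$ for all $v\in\Sigma_0$ has density
$$\prod_{v\in\Sigma_0}\big(1-Nv^{-1}+Nv^{-2}\big)$$
by the Chinese remainder theorem. This tends to zero as $\Sigma_0$ grows. ∎

## 3. The case of Picard number 1

### 3.1. Jacobians of isogenous double planes

Here we work over $\mathbb C$ with integral coefficients. "Very general" means that the period lies outside a countable union of proper analytic subsets of the period domain.

For a very general double plane $X$, the Picard number is 1, and the Hodge structure $P(X)\otimes\mathbb Q$ is simple with endomorphism ring $\mathbb Q$. Also $J(C)$ is simple, since the monodromy group of plane sextics is Zariski dense in the symplectic group [2].

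**Proposition 3.1.1.** *Let $X$ be a very general complex double plane and $Y$ any complex double plane. Let $\phi:P(Y)\otimes\mathbb Q\to P(X)\otimes\mathbb Q$ be a Hodge isometry with $\phi(P(Y))\ne P(X)$. Then $\mathrm{Hom}(J(D),J(C))=0$.*

*Proof.* Mark both primitive lattices by $P=U^2\oplus E_8(-1)^2\oplus\langle-2\rangle$. Then $\phi$ lies in the countable group $O(P\otimes\mathbb Q)$, so we may fix it. A *root* is a vector of square $-2$.

Let $\Omega$ be a connected component of the period domain of $P$. Remove the hyperplanes orthogonal to roots of $P$ and to roots of $\phi(P)$. They form a locally finite family, so the complement $\Omega^\circ$ is connected. By the Torelli theorem and surjectivity of the period map, $\Omega^\circ$ carries two families of double planes $X_\omega$ and $Y_\omega$, with periods $\omega$ and $\phi^{-1}\omega$.

Suppose that $\mathrm{Hom}(J(D_\omega),J(C_\omega))\ne0$ for very general $\omega$. A non-zero homomorphism is then an isogeny, since $J(C_\omega)$ is simple and both Jacobians have dimension 10. Monodromy acts on the generic Hodge classes of a polarized variation through a finite group. Hence the representations $H^1(C_\omega,\mathbb Q)$ and $H^1(D_\omega,\mathbb Q)$ are isomorphic on a subgroup of finite index of $\pi_1(\Omega^\circ)$. We construct a loop contradicting this.

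The roots $\delta$ with $\delta\cdot P=\mathbb Z$ generate $P$. Indeed, they include:

- the roots $r$ of the summands $E_8(-1)$;
- the vectors $r+f$, where $f$ is a standard isotropic generator of a summand $U$;
- the vectors $e+f$, where $e$ generates $\langle-2\rangle$.

The lattices $P$ and $\phi(P)$ are different and have the same determinant, so one of these roots $\delta$ is not in $\phi(P)$. Proportional vectors of square $-2$ agree up to sign. Hence a general point of $\delta^\perp$ lies on no other removed hyperplane, and $Y_\omega$ is still a double plane with smooth branch curve at that point.

At a very general point of $\delta^\perp$, the surface $X_\omega$ has Picard lattice $\mathbb Zh\oplus\mathbb Z\delta$, because $\delta\cdot P=\mathbb Z$. The system $|h|$ is then base point free and contracts exactly one $(-2)$-curve [20]. So the branch sextic has a single node and is irreducible.

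A small loop around $\delta^\perp$ therefore acts with infinite order on $H^1(C_\omega,\mathbb Q)$ and trivially on $H^1(D_\omega,\mathbb Q)$. This is the required contradiction. ∎

Combining this with Lemma 1.2.1 and Theorem 2.2.1 for $O=\mathbb C[[t]]$, we obtain the following.

**Corollary 3.1.2.** *In the situation of Proposition 3.1.1, the homomorphism $\psi$ of Lemma 1.2.1 defines a Galois invariant integral Hodge class on $X_t\times Y_t$ over $\mathbb C(t)$. No odd multiple of $\psi$ is algebraic over $\mathbb C(t)$, or even over $\mathbb C((t))$.*

### 3.2. An explicit correspondence over $\mathbb Q$

We now prove part (b) of the Theorem. Let
$$Q(x,y)={}^ty\,A(x)\,y={}^tx\,B(y)\,x$$
be a form of bidegree $(2,2)$ on $\mathbb P^2\times\mathbb P^2$ over a field $k\subset\mathbb C$. Here $A$ and $B$ are symmetric $3\times3$ matrices of quadratic forms. Put $F=-\det A$ and $G=-\det B$.

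The map $Q\mapsto F$ is dominant onto the space of sextics. Indeed, the image of its differential is the degree 6 part of the ideal of $2\times2$ minors of $A$. For general $A$ this ideal has finite colength, so its resolution is pulled back from that of the Veronese surface. The last term of the resolution has degree 8, so the quotient ring vanishes above degree 5. By symmetry, $Q\mapsto G$ is dominant too.

From now on we assume that both sextics are smooth. They define double planes $X$ and $Y$.

The fourfold $s^2=Q(x,y)$ has two fibrations in quadric surfaces. A point of $X$ is a fibre of the first fibration together with a ruling. The lines of these rulings form a smooth conic bundle $S\to X$ (see [8, §3] and [7]). The second fibration gives $S'\to Y$ in the same way. Let $\pi:S\times S'\to X\times Y$ be the projection.

Over a general point of $X\times Y$, the two quadrics meet in two points. Each of these lies on exactly one line of each chosen ruling. The pairs of incident lines therefore define a cycle $I\in CH^2(S\times S')$ of degree 2 over $X\times Y$. Let $\omega$ and $\omega'$ be the relative anticanonical classes of $S$ and $S'$. Put
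$$Z_Q=\pi_*(I\cdot\omega\cdot\omega')\in CH^2(X\times Y).$$
This cycle is defined over $k$.

**Proposition 3.2.1.** *The class of $Z_Q$ equals $2z$ for an integral class $z$. If $X$ and $Y$ have geometric Picard number 1, then $z^*:H(Y)\to H(X)$ is odd, and it has rank one on $V(Y)$.*

*Proof.* We may take $k=\mathbb C$. Since $H^3(X,\mathbb Z)=0$, there is $\zeta\in H^2(S,\mathbb Z)$ of degree 1 on the fibres. Write $\omega=2\zeta-a$ with $a\in H(X)$. Then $a \bmod 2$ is the class of the conic bundle $S$ in $H^2(X,\mu_2)$. The class $\omega^2$ pushes forward to zero on $X$. It follows that $\omega$ and $\omega\zeta$ push forward to $2$ and $a$. Write similarly $\omega'=2\zeta'-b$.

By the Leray–Hirsch theorem,
$$[I]=2\zeta\zeta'+u\zeta+u'\zeta'+c,\qquad u,u'\in H^2(X\times Y,\mathbb Z),\quad c\in H^4(X\times Y,\mathbb Z).$$
Pushing forward gives
$$\pi_*([I]\omega)=2(a+u'),\qquad \pi_*([I]\omega')=2(b+u),\qquad [Z_Q]=2(ab+au+bu'+2c).$$
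So $d=a+u'$ and $d'=b+u$ are divisor classes, and $[Z_Q]=2z$ with
$$z=-ab+ad'+bd+2c.\tag{3.2.1}$$

Assume that both Picard numbers are 1. The Hodge morphism $z^*$ preserves the algebraic and the transcendental parts, so it commutes with the involutions. The classes $d$ and $d'$ are combinations of $h_X$ and $h_Y$. For $\gamma\in P(Y)$, formula (3.2.1) gives
$$z^*\gamma\equiv(\gamma\cdot b)\,a \pmod{2H(X)+\mathbb Zh_X}.$$
It remains to prove that $a\not\equiv0,h_X$ and $b\not\equiv0,h_Y$ modulo 2. By symmetry we treat $a$.

Let $\eta\in H^1(C,\mathbb Z/2)$ be the double cover formed by the components of the singular conics $Q(x,\cdot)=0$. The threefold $\{Q=0\}\subset\mathbb P^2\times\mathbb P^2$ is smooth because $C$ is smooth. By the Lefschetz theorem its Picard group comes from $\mathbb P^2\times\mathbb P^2$. So every divisor on it has the same degree on the two components of a singular conic. If $\eta$ were zero, the preimage of $C$ would have a component with degrees $1$ and $-1$ on them. Hence $\eta\neq0$.

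Now replace $Q$ by $tQ$ over $K=\mathbb C((t))$. This replaces $X$ by $X_t$ and changes nothing over $\bar K$. Away from $C$, a line in a given ruling corresponds to its intersection point with $s=0$. So $S$ is there the pull-back of the conic bundle $Q(x,\cdot)=0$ over $\mathcal U$. The class of this conic bundle has residue $\eta$, and we may take it as $A_\eta$. Lemma 2.3.2 gives $r_X(a)=\eta\ne0$, whereas $r_X(h_X)=0$. ∎

*Proof of part (b) of the Theorem.* First take a very general complex form $Q$. Then $X$ and $Y$ are each very general.

The restriction of $z^*$ to $P(Y)\otimes\mathbb Q$ is a non-zero morphism of simple Hodge structures with endomorphism ring $\mathbb Q$. It is therefore a similitude, with some multiplier $\lambda\in\mathbb Q^*$. Both lattices have rank 21 and the same determinant, so $\lambda$ is a square. Thus $z^*$ is a rational multiple of a Hodge isometry $\phi$ on the primitive parts. (The existence of this isometry is known; see [6], [12].)

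If $\phi$ were integral, $z^*$ would be zero or bijective on $V(Y)$. This contradicts Proposition 3.2.1. So Proposition 3.1.1 gives $\mathrm{Hom}(J(D),J(C))=0$.

The Picard number of $X\times Y\times C\times D$ is
$$\rho(X)+\rho(Y)+2+\mathrm{rk}\,\mathrm{Hom}(J(D),J(C)).$$
We have shown that its generic value is 4. By Theorem 1.3.2, it equals 4 for some form $Q$ over $\mathbb Q$. For this form both geometric Picard numbers are 1, and the Jacobians admit no non-zero geometric homomorphism.

Let $k$ be any number field and $0\ne t\in\mathcal O_k$. The form $tQ$ has double planes $X_t$ and $Y_t$. By Proposition 3.2.1, the cycle $Z_{tQ}$ has class $2z$ with $z^*$ odd. By Theorem 2.2.2, $z^*$ is not algebraic over $k$ for almost all $t$. ∎

### 3.3. An application to complex fivefolds

**Theorem 3.3.1.** *Let $X$ and $Y$ be complex double planes with $\mathrm{Hom}(J(D),J(C))=0$. Let $\psi:H(Y)\to H(X)$ be an odd morphism of integral Hodge structures. Let $E$ be a very general elliptic curve, and $\tau$ a translation of order 2. Then*
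$$M=(X\times Y\times E)/\langle(\iota,\iota,\tau)\rangle$$
*is a smooth projective fivefold with trivial canonical bundle. It has an integral Hodge class of degree 4 which is not algebraic modulo torsion.*

By Lemma 1.2.1, the hypotheses hold for all the pairs in Proposition 3.1.1.

*Proof.* The involution is free and preserves the holomorphic 5-form. This gives the first statement.

Put $E'=E/\tau$. The map $M\to E'$ is a bundle with fibre $X\times Y$. Topologically, $M$ is the product of a circle with the mapping torus of $(\iota,\iota)$. By the Wang sequence, the invariant class $\psi\in H^4(X\times Y,\mathbb Z)$ lifts to a class $\Psi\in H^4(M,\mathbb Z)$. Moreover
$$H^4(M,\mathbb Q)=H^4(X\times Y,\mathbb Q)^{(\iota,\iota)}\ \oplus\ (\mathbb Qh_X\oplus\mathbb Qh_Y)\otimes H^2(E,\mathbb Q),$$
so $\Psi$ is a Hodge class.

Let $k_0\subset\mathbb C$ be a countable algebraically closed field containing the coefficients of $F$ and $G$. Write $E'$ as $y^2=s(s-1)(s-\lambda)$, in such a way that $E$ is obtained by adjoining $\sqrt s$. Since $E$ is very general, $\lambda$ is transcendental over $k_0$. The generic fibre of $M\to E'$ is $X_s\times Y_s$.

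Suppose that $\Psi$ is algebraic modulo torsion. Then $\psi$ is induced by a cycle on $X_s\times Y_s$ over $k_1(E')$, for some finitely generated extension $k_1$ of $k_0(\lambda)$.

Choose a discrete valuation of $k_1$, trivial on $k_0$ and positive on $\lambda$. Let $k_2$ be its residue field. Its Gauss extension to $k_1(s)$ extends to $k_1(E')$ with residue field $k_2(m)$, where $s=1+m^2$.

The element $s$ is a unit for this valuation, so $X_s\times Y_s$ has good reduction. Specializing the cycle, we find that $\psi$ is algebraic on $X_{1+m^2}\times Y_{1+m^2}$ over $k_2(m)$.

But $1+m^2$ is a uniformizer of $\bar k_2[[m-\sqrt{-1}]]$, and the Jacobians admit no non-zero homomorphism over $\bar k_2$. This contradicts Theorem 2.2.1. ∎

## 4. A general perspective

The obstruction of Theorem 2.2.1 can occur for classes which are algebraic over the algebraic closure.

In Proposition 3.1.1, take for $\phi$ the reflection in a primitive vector of $P$ of square $-2n$, with $n>1$ odd. By [9, §1], $\phi$ is induced by an equivalence of twisted derived categories whose Brauer classes have order dividing $n$. These classes admit locally free twisted sheaves of odd rank [11]. Tensoring the kernel with such sheaves gives an untwisted complex whose second Chern class acts on $P(Y)$ as an odd multiple of $\phi$. After adding a multiple of $h_X\times h_Y$, we see that an odd multiple of $\psi$ is algebraic over $\mathbb C$. By Corollary 3.1.2, no such cycle descends to $X_t\times Y_t$ over $\mathbb C(t)$.

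In this example $H(X_t)$ and $H(Y_t)$ are isometric as 2-adic Galois lattices. Yet every correspondence over $\mathbb C(t)$ acts as zero on $V(Y_t)$. So the Chow motives of $X_t$ and $Y_t$ with coefficients in $\mathbb Z_2$ are not isomorphic. These motives determine the Jacobian of the branch curve up to isogeny, and their 2-adic realizations do not.

For the class of Section 3.2 we do not know what happens geometrically.

**Question 4.1.** *Is the class $z=\frac12[Z_Q]$ algebraic over $\mathbb C$ for a very general form $Q$ of bidegree $(2,2)$?*

A negative answer would disprove the integral Hodge conjecture for products of two K3 surfaces.

## 5. Appendix: the set $\mathcal D_+\cap\mathcal D_-$

In [14], $\mathcal D_\pm$ is the set of positive integers $d\equiv1 \bmod 8$ for which $a^2-db^2=\pm8$ has an integral solution. It is asked there whether $\mathcal D_+\cap\mathcal D_-$ is infinite. A sequence due to Shanks [21] shows that it is.

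For $n\ge2$ put $d=(2^n+3)^2-8$, which is not a square. In the order $\mathbb Z[(1+\sqrt d)/2]$, the element $p=(2^n+3+\sqrt d)/2$ has norm 2. The element $\theta=p-1$ has norm $-2^n$.

Since $\theta$ is coprime to $p$ and $\theta\bar\theta=-p^n\bar p^{\,n}$, the quotient $\bar\theta/p^{n-1}$ lies in the order. It has norm $-2$. Hence $d\in\mathcal D_+\cap\mathcal D_-$ for every $n\ge2$.
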